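\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^{1,2}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short construction of Malliavin differentiable strong solutions]
{A short construction of Malliavin differentiable strong solutions of SDEs with integrable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ba\~nos, Duedahl, Meyer-Brandis and Proske that an SDE with additive Brownian noise and drift in $L^q([0,T],L^p)$, $d/p+2/q<1$, has a unique strong solution and that this solution is Malliavin differentiable. For smooth drifts we bound the second moment of the Jacobian of the flow by completing a square. Variation of constants then shows that every weak solution is a limit of solutions with smooth drifts and the same noise. All three assertions follow from this, as does a Bismut-Elworthy-Li formula. We use no Zvonkin transformation, parabolic regularity theory or compactness criterion on Wiener space.
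\end{abstract}

\maketitle

\section{Introduction}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(s,X_s)\,ds+B_t,\qquad 0\le t\le T,\quad x\in\R^d.
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, defined on a complete probability space $(\Omega,\mathcal F,\mu)$, and $\{\mathcal F_t\}$ is its completed filtration. The drift is a Borel function of which we only assume that
\begin{equation}\label{pq}
b\in L_p^q:=L^q([0,T],L^p(\R^d,\R^d)),\qquad 2\le p<\infty,\quad 2<q<\infty,\quad \delta:=1-\frac dp-\frac2q>0.
\end{equation}
We look for strong, that is $\{\mathcal F_t\}$-adapted, solutions and ask how regular they are as functionals of $B$.

Strong existence and uniqueness are due to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} for bounded drifts, and to Krylov and R\"ockner \cite{KR} under \eqref{pq}. The classical route is the Yamada-Watanabe principle \cite{YW}, which reduces the problem to weak existence and pathwise uniqueness. Fedrizzi and Flandoli \cite{FF11} gave a streamlined proof of the latter by a Zvonkin transformation $y\mapsto y+U(t,y)$, where $U$ solves a backward Kolmogorov equation. This requires control of $\nabla^2U$, and so depends on maximal regularity for the heat equation in $L_p^q$ \cite{Kry01}.

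Ba\~nos, Duedahl, Meyer-Brandis and Proske \cite[Theorem 2.1]{BDMP} constructed the solution without the Yamada-Watanabe principle and showed that it is Malliavin differentiable; for the latter property see also Zhang \cite{Zha}. Following \cite{MBP,MMNPZ}, they apply the compactness criterion of \cite{DPMN} to solutions with smooth drifts. They verify the criterion by means of the Zvonkin transformation and identify the limit by white noise analysis.

Several methods avoid the transformation. One expands the Jacobian of the flow into iterated integrals and estimates the terms of every order. It goes back to Davie \cite{Dav}, was carried out under \eqref{pq} by Rezakhanlou \cite{Rez}, and was combined with compactness on Wiener space for critical drifts in \cite{RZ,KM}. Another, due to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, applies energy estimates to parabolic systems solved by moments of derivatives. Krylov \cite{Kry22} combines estimates of this kind with a Wiener chaos criterion. Luo and Zhao \cite{LZ} recently used them to simplify \cite{RZ}. Their energy estimates are integrated over the starting point. They pass to a fixed starting point through a compactness criterion, H\"older bounds and Krylov estimates, and deduce pathwise uniqueness from uniqueness in law. For fractional noise there is also an approach by stochastic sewing and rough paths \cite{BLM}.

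The purpose of this paper is to prove the full theorem of \cite{BDMP} by the scheme
\[
\boxed{\text{Jacobian bound}}\ +\ \boxed{\text{Variation of constants}}\ \Rightarrow\ \boxed{\text{Every solution is a limit of smooth ones}}\,.
\]
Let $\phi_{s,t}$ be the flow of the SDE with a smooth drift $a$, and let $J_{s,t}=\nabla\phi_{s,t}$. In the first step we show that the matrix $G(s,y)=E[J_{s,t}(y)^*J_{s,t}(y)]$ satisfies the pointwise inequality
\begin{equation}\label{key}
-\Big(\partial_s+\frac12\Delta\Big)|G|^2\le 25d\,|a|^2|G|^2+4\dv(G^2a).
\end{equation}
When this is integrated against the heat kernel, the only derivative on the right falls on the kernel. We obtain a bound for $G$ which holds at every point and depends on $a$ only through $\|a\|_{L_p^q}$. In the second step we compare an arbitrary weak solution $Y$ of \eqref{SDE} with the smooth flow driven by the same noise:
\begin{equation}\label{AG}
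Y_t-\phi_{0,t}(x)=\int_0^tJ_{s,t}(Y_s)\,(b-a)(s,Y_s)\,ds.
\end{equation}
Since $J_{s,t}(\cdot)$ is independent of the past at time $s$, the first step shows that the right-hand side is small when $a$ is close to $b$. Hence $Y$ is a functional of the noise, it is unique, and it inherits the bound on the Malliavin derivative of $\phi_{0,t}(x)$.

The closest earlier works are \cite{BFGM} and \cite{LZ}. From \cite{BFGM} we take the idea of writing a closed system for moments of the Jacobian and removing $\nabla a$ by an integration by parts. The resulting bound is known by the longer arguments of \cite{FF13,Rez,Zha}. Identity \eqref{AG} is the Alekseev-Gr\"obner formula \cite{Ale,Gro}; stochastic versions can be found in \cite{HHJM,DS}. Proving uniqueness by following an arbitrary solution with a flow is the method of Shaposhnikov \cite{Sha}, see also \cite{ALL}. There the flow is that of the singular equation and has to be constructed first. What we add is the pointwise inequality \eqref{key}, and the use of \eqref{AG} with $a$ chosen close to $b$ for the occupation measure of $Y$ itself. The first replaces maximal regularity and the estimates of iterated integrals. The second replaces the compactness criterion, the identification of the limit, Krylov estimates for $Y$ and uniqueness in law.

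Besides It\^o's formula and the theorems of Girsanov and Novikov, the proof quotes only the textbook facts listed in Appendix \ref{framework}. In particular it does not use the theorem of Krylov and R\"ockner. It does need $\delta>0$, so it does not reach the critical drifts of \cite{BFGM,RZ,KM,Kry22,LZ}.

Section \ref{main} contains the proof of the main result (Theorem \ref{mainthm}) and its extension to some non-constant diffusion coefficients (Theorem \ref{general}). In Section \ref{applications} we recover the Bismut-Elworthy-Li formula. Two elementary lemmas are proved in Appendix \ref{technical}.

\section{Main results}\label{main}

The exponents $p,q,\delta$ are as in \eqref{pq} throughout, and
\[
\|f\|_{L_p^q}=\Big(\int_0^T\|f(t,\cdot)\|_{L^p}^q\,dt\Big)^{1/q}.
\]
We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, $*$ for transposition and $I$ for the identity matrix. For a vector field $a$ we set $(\nabla a)_{ij}=\partial_ja_i$.

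A \emph{solution} of \eqref{SDE} is a pair $(Y,W)$ on some probability space with a complete filtration $\{\mathcal H_t\}$, such that $W$ is an $\{\mathcal H_t\}$-Brownian motion, $Y$ is continuous and adapted, and almost surely
\begin{equation}\label{sol}
\int_0^T|b(s,Y_s)|\,ds<\infty,\qquad Y_t=x+\int_0^tb(s,Y_s)\,ds+W_t\quad\text{for all }t\in[0,T].
\end{equation}
No further integrability is imposed on $Y$. The following is \cite[Theorem 2.1]{BDMP}.

\begin{thm}\label{mainthm}
Let $b\in L_p^q$ and $x\in\R^d$. Then \eqref{SDE} has a strong solution $X$ on $[0,T]$, and $X_t\in\D$ for every $t\in[0,T]$. Any two solutions on the same probability space with the same Brownian motion are indistinguishable, even if their filtrations differ.
\end{thm}

Let $\Cc=C_c^\infty(\R\times\R^d,\R^d)$. Given $a\in\Cc$ and a Brownian motion $W$, we define the flow and its Jacobian path by path:
\begin{equation}\label{flow}
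\phi_{s,t}(y)=y+\int_s^ta(r,\phi_{s,r}(y))\,dr+W_t-W_s,\qquad J_{s,t}(y)=\nabla\phi_{s,t}(y).
\end{equation}
We write $\phi^a_{s,t}(y;W)$ when the drift and the noise need to be shown. The proof has three steps.

\begin{itemize}
\item We bound $E|J_{s,t}(y)|^2$ in terms of $\|a\|_{L_p^q}$ (Lemma \ref{jacobian}).
\item We deduce that every solution is a limit of smooth flows driven by its own noise (Lemma \ref{compare} and Corollary \ref{limit}).
\item We apply this to the weak solution given by Girsanov's theorem.
\end{itemize}

The regularising effect of the noise enters in the first step.

\begin{lemm}\label{jacobian}
For every $R>0$ there is a constant $K=K(d,p,q,T,R)$ such that, for all $a\in\Cc$ with $\|a\|_{L_p^q}\le R$,
\[
E|J_{s,t}(y)|^2\le K^2,\qquad 0\le s\le t\le T,\quad y\in\R^d.
\]
\end{lemm}

\begin{proof}
Fix $t$ and let $G(s,y)=E[J_{s,t}(y)^*J_{s,t}(y)]$. This symmetric matrix is a bounded classical solution, with bounded derivatives, of the backward Kolmogorov equation
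\begin{equation}\label{kolmogorov}
\partial_sG+\frac12\Delta G+(a\cdot\nabla)G+(\nabla a)^*G+G\,\nabla a=0,\qquad G(t,\cdot)=I;
\end{equation}
the derivation is recalled in Appendix \ref{smooth}. Put $w=|G|^2=\tr G^2$. By \eqref{kolmogorov} and the product rule,
\begin{align*}
-\Big(\partial_s+\frac12\Delta\Big)w
&=-|\nabla G|^2+a\cdot\nabla w+4\tr(G^2\nabla a)\\
&=-|\nabla G|^2+\Big[a\cdot\nabla w-4\sum_{i,j}a_j\,\partial_i(G^2)_{ij}\Big]+4\dv(G^2a).
\end{align*}
Both $|\partial_iw|$ and $|\partial_i(G^2)|$ are at most $2|G||\partial_iG|$. The bracket is therefore at most
\[
10\sqrt d\,|a||G||\nabla G|\le|\nabla G|^2+25d\,|a|^2w,
\]
which proves \eqref{key}.

Let $[u',u]\subset[0,t]$ have length at most $T/N$, and let $M<\infty$ be the supremum of $w$ on $[u',u]\times\R^d$. On this set $|G^2a|\le M|a|$. For $s\in[u',u]$ we apply It\^o's formula to $w$ along $B^{s,y}_r:=y+B_r-B_s$. By \eqref{key} and the Gaussian bounds of Lemma \ref{gauss} (i) and (ii),
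\begin{align*}
w(s,y)&\le E\,w(u,B_u^{s,y})+E\int_s^u\big(25d\,|a|^2w+4\dv(G^2a)\big)(r,B_r^{s,y})\,dr\\
&\le\sup w(u,\cdot)+C\big(25d\,R^2(T/N)^{\delta}+4R\,(T/N)^{\delta/2}\big)M.
\end{align*}
Choose the integer $N=N(d,p,q,T,R)$ so that the coefficient of $M$ is at most $1/2$. Then $M\le2\sup w(u,\cdot)$. Starting from $w(t,\cdot)=d$, at most $N$ such steps give $w\le2^Nd$ on $[0,t]\times\R^d$. Hence
\[
E|J_{s,t}(y)|^2=\tr G(s,y)\le\sqrt{d\,w(s,y)}\le2^{N/2}d.\qedhere
\]
\end{proof}

If $W$ is an $\{\mathcal H_t\}$-Brownian motion, the random field $J_{s,t}(\cdot)$ is independent of $\mathcal H_s$. As Lemma \ref{jacobian} holds for every $y$, it follows that
\begin{equation}\label{conditional}
E\big[|J_{s,t}(\xi)|^2\,\big|\,\mathcal H_s\big]\le K^2\qquad\text{for every $\mathcal H_s$-measurable $\xi$.}
\end{equation}
This is all that the second step needs.

\begin{lemm}\label{compare}
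Let $(Y,W)$ be a solution of \eqref{SDE}, and let $a$ and $K$ be as in Lemma \ref{jacobian}. If $\rho$ is a continuous, adapted, non-increasing process with values in $[0,1]$, then for all $t\in[0,T]$
\[
E\big[\rho_t\,|Y_t-\phi^a_{0,t}(x;W)|\big]\le K\,E\int_0^t\rho_s\,|b-a|(s,Y_s)\,ds.
\]
\end{lemm}

\begin{proof}
Fix a path for which \eqref{sol} holds. The map $\psi_{s,t}(z)=\phi_{s,t}(z+W_s)-W_t$ is the flow of the ordinary differential equation $\dot z_r=a(r,z_r+W_r)$. It is $C^1$ in $(s,z)$, and by \eqref{backward}
\[
\partial_s\psi_{s,t}(z)=-\nabla\psi_{s,t}(z)\,a(s,z+W_s).
\]
The path $Y-W$ is absolutely continuous with derivative $b(s,Y_s)$. Hence $s\mapsto\psi_{s,t}(Y_s-W_s)$ is absolutely continuous with derivative $J_{s,t}(Y_s)(b-a)(s,Y_s)$. Its values at $s=0$ and $s=t$ are $\phi_{0,t}(x)-W_t$ and $Y_t-W_t$, which proves \eqref{AG}. Since $\rho_t\le\rho_s$ for $s\le t$,
\[
\rho_t\,|Y_t-\phi_{0,t}(x)|\le\int_0^t|J_{s,t}(Y_s)|\,\rho_s\,|b-a|(s,Y_s)\,ds.
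\]
Take expectations, condition the integrand on $\mathcal H_s$ and use \eqref{conditional}.
\end{proof}

\begin{cor}\label{limit}
Let $(Y^1,W^1)$ and $(Y^2,W^2)$ be solutions of \eqref{SDE}, possibly equal. There are $b_n\in\Cc$ with $b_n\to b$ in $L_p^q$ such that, for $i=1,2$ and all $t\in[0,T]$,
\[
\phi^{b_n}_{0,t}(x;W^i)\longrightarrow Y^i_t\quad\text{in probability.}
\]
\end{cor}

\begin{proof}
Let $\rho^i_t=\exp(-\int_0^t|b(s,Y^i_s)|\,ds)$, which is almost surely positive. Define a finite measure on $[0,T]\times\R^d$ by
\[
\nu(A)=\sum_{i=1}^2E\int_0^T\rho^i_s\,\mathbf 1_A(s,Y^i_s)\,ds.
\]
Then $\int|b|\,d\nu=\sum_iE[1-\rho_T^i]\le2$. Lemma \ref{density} provides $b_n\in\Cc$ converging to $b$ both in $L_p^q$ and in $L^1(\nu)$. By Lemma \ref{compare} with $R=1+\sup_n\|b_n\|_{L_p^q}$,
\[
E\big[\rho^i_t\,|Y^i_t-\phi^{b_n}_{0,t}(x;W^i)|\big]\le K\int|b-b_n|\,d\nu\longrightarrow0.\qedhere
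\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\emph{Uniqueness.} If $W^1=W^2$ in Corollary \ref{limit}, then $Y^1_t$ and $Y^2_t$ are limits in probability of the same sequence. By continuity, $Y^1$ and $Y^2$ are indistinguishable.

\emph{Existence.} By Lemma \ref{gauss} (iii) and Novikov's criterion,
\[
\mathcal E^x=\exp\Big(\int_0^Tb(s,x+B_s)\cdot dB_s-\frac12\int_0^T|b(s,x+B_s)|^2ds\Big)
\]
has mean one. By Girsanov's theorem, $Y=x+B$ and $W=B-\int_0^\cdot b(s,Y_s)\,ds$ form a solution under the measure $\mathcal E^x\,d\mu$. Let $b_n$ be given by Corollary \ref{limit} for this solution. Each $Y_t$ is then measurable for the completion of $\sigma(W)$. The evaluation maps generate the Borel $\sigma$-field of $C([0,T],\R^d)$, so $Y=F(W)$ almost surely for some Borel map $F$ of this space into itself.

Set $X=F(B)$. The law of $(X,B)$ under $\mu$ is the law of $(Y,W)$ under $\mathcal E^x\,d\mu$. Thus $(X,B)$ satisfies \eqref{sol}, and
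\[
X^n_t:=\phi_{0,t}^{b_n}(x;B)\longrightarrow X_t\quad\text{in $\mu$-probability.}
\]
As $X_t^n$ is $\mathcal F_t$-measurable, so is $X_t$. Hence $X$ is a strong solution.

\emph{Malliavin differentiability.} By \eqref{malliavin} we have $D_rX_t^n=\mathbf 1_{\{r\le t\}}J^n_{r,t}(X_r^n)$, where $J^n$ is the Jacobian for the drift $b_n$. The Poincar\'e inequality \eqref{poincare} and \eqref{conditional} give
\[
E|X_t^n-EX_t^n|^2\le E\int_0^T|D_rX_t^n|^2\,dr\le K^2t.
\]
Both $X_t^n$ and $X_t^n-EX_t^n$ are bounded in probability, so the means $EX_t^n$ are bounded. Therefore $(X_t^n)_n$ is bounded in the Hilbert space $\D$, and a subsequence converges weakly there. Being bounded in $L^2(\Omega)$, the sequence also converges to $X_t$ in $L^1(\Omega)$. The weak limit is thus $X_t$, and $X_t\in\D$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{jacobian} also bounds all higher moments. If $J$ is replaced by its tensor power $J^{\otimes m}$, then $\tr G=E|J|^{2m}$. Equation \eqref{kolmogorov} holds with $\nabla a$ replaced by $\sum_{i,j}\partial_ja_i\,A_{ij}$, where the $A_{ij}$ are constant matrices. The term $\sum_{i,j}\partial_ja_i\tr(G^2A_{ij})$ is again the divergence of a field of size $O(|a||G|^2)$ plus a term $O(|a||G||\nabla G|)$, so only the constants change.
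\end{rem}

As in \cite[Theorem 2.15]{BDMP}, a change of variables carries the result over to certain diffusion coefficients. We denote by $e_1,\dots,e_d$ the standard basis of $\R^d$.

\begin{thm}\label{general}
Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be Borel. Let $\Lambda$ be a $C^2$ bijection of $\R^d$ with Lipschitz inverse $\Gamma$, such that $\nabla\Lambda\,\sigma=I$ almost everywhere and
\[
b_*:=\Big(\nabla\Lambda\,b+\frac12\sum_{i=1}^d\nabla^2\Lambda[\sigma e_i,\sigma e_i]\Big)\circ\Gamma\in L_p^q.
\]
Then $dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t$, $X_0=x$, has a strong solution with $X_t\in\D$ for all $t\in[0,T]$.
\end{thm}

\begin{proof}
Since $\Gamma$ is Lipschitz, $\nabla\Lambda$ is invertible everywhere. So $\Gamma$ is $C^2$ with bounded gradient. Differentiating $\Gamma\circ\Lambda=\mathrm{id}$ twice, and using that $\Lambda$ maps null sets to null sets, we get
\[
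\nabla\Gamma=\sigma\circ\Gamma,\qquad\nabla\Gamma\,b_*+\tfrac12\Delta\Gamma=b\circ\Gamma\qquad\text{almost everywhere.}
\]
Let $Z$ be the solution from Theorem \ref{mainthm} with drift $b_*$ and initial value $\Lambda(x)$. By construction its law is equivalent to that of $\Lambda(x)+B$, so $Z_t$ has a density for $t>0$. It\^o's formula now shows that $X=\Gamma(Z)$ solves the equation, and the chain rule gives $X_t\in\D$.
\end{proof}

\section{Applications}\label{applications}

\subsection{The Bismut-Elworthy-Li formula}

Let $X^x$ be the solution of \eqref{SDE} started at $x$. Lemmas \ref{jacobian} and \ref{compare} also yield the version of the formula of \cite{Bis,EL} obtained in \cite[Theorem 3.1]{BDMP}; see also \cite{Zha}.

\begin{thm}[Bismut-Elworthy-Li formula]
Let $b\in L_p^q$ and let $O\subset\R^d$ be open and bounded. Then $X^x_s$ has a jointly measurable version with a weak $x$-derivative $\nabla X\in L^2(O\times[0,T]\times\Omega)$. Let $\Phi\in C_b(\R^d)$ and $t\in(0,T]$, and let $\alpha$ be a bounded Borel function with $\int_0^t\alpha(s)\,ds=1$. Then the weak gradient of $v(t,x)=E[\Phi(X_t^x)]$ is
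\begin{equation}\label{BEL}
\nabla v(t,x)=E\Big[\Phi(X_t^x)\int_0^t\alpha(s)(\nabla X_s^x)^*\,dB_s\Big]\qquad\text{for almost all }x\in O.
\end{equation}
\end{thm}

\begin{proof}
Choose $b_n\in\Cc$ with $\sum_n\|b-b_n\|_{L_p^q}<\infty$ and put $X_s^{n,x}=\phi^{b_n}_{0,s}(x;B)$. By the Cauchy-Schwarz inequality and the supermartingale property of stochastic exponentials,
\[
E[(\mathcal E^x)^2]\le E\Big[\exp\Big(6\int_0^T|b(r,x+B_r)|^2dr\Big)\Big]^{1/2},
\]
which is bounded in $x$ by Lemma \ref{gauss} (iii). Lemma \ref{compare} with $\rho=1$ and Lemma \ref{gauss} (i) then give
\begin{equation}\label{stability}
E|X_s^x-X_s^{n,x}|\le K\,E\Big[\mathcal E^x\int_0^T|b-b_n|(r,x+B_r)\,dr\Big]\le C'\|b-b_n\|_{L_p^q},
\end{equation}
with $C'$ independent of $s,x,n$. (Sharper stability estimates are proved in \cite{GL}.) So $X_s^{n,x}\to X_s^x$ almost surely for each $(s,x)$. The pointwise limit, set to $0$ where it does not exist, is a version that is measurable for the product of the Borel $\sigma$-field of $O$ and the progressive $\sigma$-field. Let $\mathbb L$ be the matrix-valued $L^2$ space of this product $\sigma$-field.

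By Lemma \ref{jacobian} the sequence $\nabla X^n$ is bounded in $\mathbb L$. By \eqref{stability} each of its weak limit points is the weak derivative of $X$. Hence $\nabla X$ exists and $\nabla X^n\to\nabla X$ weakly in $\mathbb L$.

Let first $\Phi\in C_b^1(\R^d)$. The flow property and \eqref{malliavin} give
\[
\nabla X_t^{n,x}=\int_0^t\alpha(s)\,D_sX_t^{n,x}\,\nabla X_s^{n,x}\,ds.
\]
The chain rule and the duality formula then yield \eqref{BEL} with $X^n$ in place of $X$. Integrate this identity against a test function on $O$. The map $H\mapsto\int_0^t\alpha(s)H_s^*\,dB_s$ is bounded and linear from $\mathbb L$ to $L^2(O\times\Omega)$, so the stochastic integrals converge weakly in $L^2(O\times\Omega)$. By \eqref{stability}, $\Phi(X_t^n)\to\Phi(X_t)$ strongly in the same space. We can therefore let $n\to\infty$ and obtain the integrated form of \eqref{BEL}. This form is preserved under bounded pointwise limits of $\Phi$, so it holds for all $\Phi\in C_b(\R^d)$.
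\end{proof}

\appendix

\section{Framework}\label{framework}

The facts below concern only smooth drifts and the basic properties of the Malliavin derivative. The constants in this appendix may depend on $a$; none of them enters $K$.

\subsection{Flows with smooth drift}\label{smooth}

Let $a\in\Cc$ and let $W$ be a continuous path. The substitution $\psi_{s,t}(z)=\phi_{s,t}(z+W_s)-W_t$ turns \eqref{flow} into the ordinary differential equation $\dot z_r=a(r,z_r+W_r)$. Its right-hand side and all its $z$-derivatives are continuous and are bounded independently of $W$. By the theorems on smooth dependence \cite[Chapter V]{Har}, $\psi_{s,t}(z)$ is $C^1$ in $(s,t,z)$ and smooth in $z$, with
\begin{equation}\label{backward}
\partial_s\psi_{s,t}(z)=-\nabla\psi_{s,t}(z)\,a(s,z+W_s).
\end{equation}
Moreover $\phi_{s,t}$ depends only on the increments of $W$ on $[s,t]$, and for $s\le u\le t$
\begin{equation}\label{variational}
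\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u},\qquad J_{s,t}(y)=I+\int_s^t\nabla a(r,\phi_{s,r}(y))\,J_{s,r}(y)\,dr.
\end{equation}
The map $\phi$ and its $y$-derivatives are continuous in $(s,t,y,W)$. By Gronwall's inequality, $J$ and each of its $y$-derivatives are bounded uniformly in these variables.

Now let $W$ be a Brownian motion. Then $G(s,y)=E[J_{s,t}(y)^*J_{s,t}(y)]$ and its $y$-derivatives are bounded and continuous. By \eqref{variational} and the independence of increments,
\[
G(s-h,y)=E\big[J_{s-h,s}(y)^*\,G(s,\phi_{s-h,s}(y))\,J_{s-h,s}(y)\big].
\]
In every $L^m(\Omega)$ with $m<\infty$, and uniformly in $(s,y)$,
\[
\phi_{s-h,s}(y)=y+ha(s,y)+W_s-W_{s-h}+O(h^{3/2}),\qquad J_{s-h,s}(y)=I+h\nabla a(s,y)+O(h^{3/2}).
\]
Taylor's formula gives
\[
G(s-h,y)-G(s,y)=h\Big(\frac12\Delta G+(a\cdot\nabla)G+(\nabla a)^*G+G\,\nabla a\Big)(s,y)+O(h^{3/2}).
\]
The coefficient of $h$ is bounded and continuous, and the error is uniform. So $G$ is $C^1$ in $s$ and satisfies \eqref{kolmogorov}.

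\subsection{Malliavin calculus}

We refer to \cite[Sections 1.2, 1.3 and 2.2]{Nua}. The domain $\D$ of the Malliavin derivative $D$ with respect to $B$ is a Hilbert space, with squared norm $E|F|^2+E\int_0^T|D_rF|^2dr$. Vectors are treated componentwise. If $F_k$ is the projection of $F\in\D$ on the $k$-th Wiener chaos, then
\begin{equation}\label{poincare}
E|F-EF|^2=\sum_{k\ge1}E|F_k|^2\le\sum_{k\ge1}k\,E|F_k|^2=E\int_0^T|D_rF|^2dr.
\end{equation}
For $a\in\Cc$ and $W=B$, the random variable $\phi_{0,t}(x)$ lies in $\D$. Its derivative $D_r\phi_{0,t}(x)$ vanishes for $t<r$, and for $t\ge r$ it solves the linearised equation started from $I$ at time $r$ \cite[Theorem 2.2.1]{Nua}. By \eqref{variational} this means
\begin{equation}\label{malliavin}
D_r\phi_{0,t}(x)=\mathbf 1_{\{r\le t\}}\,J_{r,t}(\phi_{0,r}(x)).
\end{equation}
Theorem \ref{general} and Section \ref{applications} use two more rules. The chain rule states that $f(F)\in\D$ and $Df(F)=\nabla f(F)DF$ if $F\in\D$ and $f$ is $C^1$ with bounded gradient. The duality formula states that $E[F\int_0^TH_s\cdot dB_s]=E\int_0^TD_sF\cdot H_s\,ds$ for scalar $F\in\D$ and square integrable progressive $H$.

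\section{Technical results}\label{technical}

Recall that $B_r^{s,y}=y+B_r-B_s$. Part (iii) of the next lemma is Khasminskii's argument \cite{Kha}.

\begin{lemm}\label{gauss}
There is a constant $C=C(d,p,q)$ with the following properties. Let $0\le s<u\le T$ and $y\in\R^d$. Let $f:[s,u]\times\R^d\to\R^d$ be Borel, with finite norm $\|f\|$ in $L^q([s,u],L^p)$.
\begin{itemize}
\item[(i)] $E\int_s^u|f(r,B_r^{s,y})|^2dr\le C(u-s)^\delta\|f\|^2$.
\item[(ii)] If $f$ and $\nabla f$ are bounded and continuous, then $\big|E\int_s^u\dv f(r,B_r^{s,y})\,dr\big|\le C(u-s)^{\delta/2}\|f\|$.
\item[(iii)] If $N$ is a positive integer with $C(T/N)^\delta\|f\|^2\le\frac12$, then $E\exp\big(\int_s^u|f(r,B_r^{s,y})|^2dr\big)\le2^N$.
\end{itemize}
\end{lemm}

\begin{proof}
The density of $B_r^{s,y}$ is at most $(r-s)^{-d/2}$. Since $p\ge2$,
\[
E\big[|f(r,B_r^{s,y})|^2\big]^{1/2}\le E\big[|f(r,B_r^{s,y})|^p\big]^{1/p}\le(r-s)^{-\frac d{2p}}\|f(r,\cdot)\|_{L^p}.
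\]
In case (ii), Gaussian integration by parts and the Cauchy-Schwarz inequality then give
\[
|E\dv f(r,B_r^{s,y})|=\frac{|E[f(r,B_r^{s,y})\cdot(B_r-B_s)]|}{r-s}\le\sqrt d\,(r-s)^{-\frac12-\frac d{2p}}\|f(r,\cdot)\|_{L^p}.
\]
Now (i) and (ii) follow from H\"older's inequality in $r$, because
\[
\Big(1-\frac2q\Big)-\frac dp=\delta>0,\qquad\Big(1-\frac1q\Big)-\Big(\frac12+\frac d{2p}\Big)=\frac\delta2>0.
\]

For (iii) put $g_r=|f(r,B_r^{s,y})|^2$ and suppose first that $u-s\le T/N$. By (i) and the Markov property, $E[\int_r^ug_{r'}\,dr'\,|\,\mathcal F_r]\le\frac12$ for $r\in[s,u]$. Integrating out $r_k,\dots,r_1$ in turn,
\[
E\exp\Big(\int_s^ug_r\,dr\Big)=\sum_{k\ge0}E\int_{s<r_1<\dots<r_k<u}g_{r_1}\cdots g_{r_k}\,dr_1\cdots dr_k\le\sum_{k\ge0}2^{-k}=2.
\]
In general, split $[s,u]$ into $N$ equal intervals and use the Markov property again.
\end{proof}

\begin{lemm}\label{density}
Let $\nu$ be a finite Borel measure on $[0,T]\times\R^d$, and let $b$ be a Borel function belonging to both $L_p^q$ and $L^1(\nu)$. Then there are $b_n\in\Cc$ converging to $b$ in both spaces.
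\end{lemm}

\begin{proof}
By dominated convergence, $b\,\mathbf 1_{\{|b|\le k,\ |y|\le k\}}\to b$ in both spaces as $k\to\infty$. So we may assume that $b$ is bounded and that $b=\chi b$ for some $\chi\in C_c^\infty(\R^d)$. Let $m=\max(p,q)$, and let $\lambda$ be the sum of $\nu$ and Lebesgue measure on $[0,T]\times\R^d$. As $\lambda$ is a Radon measure, there are $a_n\in\Cc$ with $a_n\to b$ in $L^m(\lambda)$. Then $b_n=\chi a_n\to b$ in $L^m(\lambda)$ as well. For functions supported in $[0,T]\times\operatorname{supp}\chi$, H\"older's inequality bounds the norms of $L_p^q$ and $L^1(\nu)$ by a constant times the norm of $L^m(\lambda)$.
\end{proof}

\end{document}
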